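\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Levy}{L\'{e}vy~}
\newcommand{\ud}{\mathrm{d}}

\title{A short proof of the exact conditions for no ruin for the
generalised Ornstein-Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \Levy process $(\xi,\eta)$ in the plane drives the generalised
Ornstein-Uhlenbeck (GOU) process
\[
V_t=e^{\xi_t}\left(z+\int_0^te^{-\xi_{s-}}\ud\eta_s\right),\quad t\ge0.
\]
Bankovsky and Sly determined, from the characteristic triplet of
$(\xi,\eta)$, the initial values $z$ for which $V$ almost surely
never becomes negative. We give a short proof of their theorem, with
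no moment or independence assumptions. Their truncation, martingale
estimates and changes of measure are replaced by two applications of
the Markov property at a fixed time.
\end{abstract}

\section{Introduction and Notation}

Let $(\xi,\eta)=(\xi_t,\eta_t)_{t\ge0}$ be a \Levy process in the
plane, whose components may depend on each other in any way. It
drives an integral process $Z$ and a generalised Ornstein-Uhlenbeck
(GOU) process $V$ with initial value $z$, given by
\begin{equation}\label{eq:def}
Z_t:=\int_0^te^{-\xi_{s-}}\ud\eta_s,\qquad V_t:=e^{\xi_t}(z+Z_t).
\end{equation}
In risk theory $V$ models the capital of an insurer who invests in a
risky asset, and ruin means that $V$ becomes negative.

Bankovsky and Sly \cite{BS} found exactly when ruin has probability
zero. Their theorem is used by Bankovsky \cite{B} in his study of
certain ruin, and by Bankovsky et al.\ \cite{BKM} to verify a
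hypothesis of their Cram\'er-type asymptotics. Most of the proof in
\cite{BS} goes into showing that $Z$ can become negative unless
$\eta$ is a subordinator. The large jumps are removed, a martingale
property is derived from the Burkholder-Davis-Gundy and Doob
inequalities, and an equivalent law which centres $\eta$ is
constructed in each of three cases. The lower bound of $V$ is then
analysed by means of the strong Markov property.

We know of no other proof of the general theorem, but several results
are close to it. For the associated discrete time model, Nyrhinen
\cite[Theorem 3]{N} gives criteria for ruin to be possible from every
initial value. Invariant half-lines play a similar role for affine
recursions; see Guivarc'h and Le Page \cite{GL}. When $\xi$ and
$\eta$ are independent and $Z$ converges, Behme et al.\ \cite{BLM}
find the support of $Z_\infty$ by conditioning on $\xi$.
Filipovi\'c et al.\ \cite{FTT} and Abi Jaber \cite{AJ} characterise
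invariant sets of much more general jump-diffusions, under regularity
and integrability assumptions. Their proofs of necessity also use
changes of measure.

The observation behind the present proof is that each increment of
$Z$ is a positive multiple of a copy of some $Z_t$. So if $Z$ is
non-negative then it is non-decreasing, and hence so is
$\eta=\int e^{\xi_{s-}}\ud Z_s$. The same reasoning applies to
$Z-m(e^{-\xi}-1)$, and a one-line inequality shows that this process
is non-negative when $m$ is the least initial value from which ruin
is impossible. The characteristic triplet plays no part in either
step.

The ingredients we borrow are as follows. The auxiliary process
$\eta-uW$, the identity (\ref{eq:Y}), and the plan of reading off the
conditions from the triplet of $\eta-uW$ are due to \cite{BS}, where
the Markov property is also applied at an extremal level. The shift
identity (\ref{eq:shift}) is the standard link between the GOU and
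random recurrence equations; see de Haan and Karandikar \cite{HK} and
Nyrhinen \cite{N}. Our proofs do not assume any result from these
papers.

Section 2 states the main result, Theorem \ref{thm:main}. Section 3
states the three results into which its proof divides, and Section 4
contains the proofs. All references to \cite{BS} are to the arXiv
version.

\subsection{Notation}

Let $(\mathscr F_t)$ be the usual augmentation of the filtration
generated by $(\xi,\eta)$. Write
$((\tilde\gamma_\xi,\tilde\gamma_\eta),\Sigma,\Pi)$ for the
characteristic triplet, with $\Pi(\{0\})=0$ and truncation on the disc
$D:=\{x^2+y^2<1\}$. The L\'evy-It\^o decomposition
\cite[Ch.~4]{Sato} reads
\begin{equation}\label{eq:LI}
\begin{split}
(\xi_t,\eta_t)={}&(\tilde\gamma_\xi,\tilde\gamma_\eta)t
+(B_{\xi,t},B_{\eta,t})\\
&+\int_D(x,y)\,\ud(N_t-t\Pi)+\int_{D^c}(x,y)\,\ud N_t .
\end{split}
\end{equation}
Here $N_t$ counts the jumps up to time $t$, and $(B_\xi,B_\eta)$ is a
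Brownian motion with covariance matrix $\Sigma$. The diagonal entries
of $\Sigma$ are $\sigma_\xi^2$ and $\sigma_\eta^2$, where
$\sigma_\xi,\sigma_\eta\ge0$.

By a subordinator we mean a \Levy process with non-decreasing paths.
As in \cite{BS}, we use the textbook criterion
\cite[Theorem 21.5]{Sato}: a real \Levy process $S$ with \Levy measure
$\nu$ is a subordinator if and only if it has no Brownian part,
$\nu((-\infty,0))=0$, $\int\min\{1,|v|\}\,\nu(\ud v)<\infty$, and its
drift is non-negative. The drift is the constant
$S_1-\sum_{s\le1}\Delta S_s$. From stochastic calculus
\cite[Ch.~II]{Protter} we need only It\^o's formula, associativity of
the integral, and the convergence in probability of left-endpoint
Riemann sums.

For fixed $s\ge0$ put
$(\xi^{(s)}_t,\eta^{(s)}_t):=(\xi_{s+t}-\xi_s,\eta_{s+t}-\eta_s)$.
This process is a copy of $(\xi,\eta)$, independent of $\mathscr F_s$.
Let $Z^{(s)}$ be built from it as in (\ref{eq:def}). Passing to the
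limit in Riemann sums shows that $(\xi^{(s)},Z^{(s)})$ is a copy of
$(\xi,Z)$, independent of $\mathscr F_s$, and that almost surely (a.s.)
\begin{equation}\label{eq:shift}
Z_{s+t}=Z_s+e^{-\xi_s}Z^{(s)}_t\quad\text{for all }t\ge0.
\end{equation}

Finally, let $M:=\sup_{t\ge0}(-Z_t)$, and let $m\in[0,\infty]$ be the
essential supremum of $M$. The infinite horizon ruin probability is
\[
\psi(z):=P\Big(\inf_{t\ge0}V_t<0\Big)=P(M>z).
\]
Thus $\psi(z)=0$ for $z\ge m$, and $\psi(z)>0$ for $z<m$. The problem
is to compute $m$.

\section{Ruin Probability Results}

Following \cite{BS}, let $A_1,A_2,A_3,A_4$ be the closed quadrants
$\{x\ge0,y\ge0\}$, $\{x\ge0,y\le0\}$, $\{x\le0,y\le0\}$ and
$\{x\le0,y\ge0\}$. For $u\ge0$ set
\[
h_u(x,y):=y-u(e^{-x}-1),\qquad A_i^u:=A_i\cap\{h_u<0\}.
\]
In particular $A_3^0=\{x\le0,y<0\}$. With $\sup\emptyset=0$ and
$\inf\emptyset=\infty$, put
\[
\theta_2:=\sup\{u\ge0:\Pi(A_2^u)>0\},\qquad
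\theta_4:=\inf\{u\ge0:\Pi(A_4^u)>0\}.
\]
Also let
\begin{equation}\label{eq:g}
g(u):=\tilde\gamma_\eta+u\tilde\gamma_\xi-\frac12u\sigma_\xi^2
-\int_D(ux+y)\,\Pi(\ud(x,y)).
\end{equation}
The assertion $g(u)\ge0$ includes the requirement that the integral
exists in $[-\infty,\infty]$. We shall see that it always does when
$\Pi(A_3^0)=0$ and $u\in[\theta_2,\theta_4]$.

\begin{theorem}[Exact conditions for no ruin; Bankovsky and Sly]
\label{thm:main}
We have $\psi(z)=0$ for all sufficiently large $z$ if and only if
$\Pi(A_3^0)=0$, $\theta_2\le\theta_4$, and some finite
$u\in[\theta_2,\theta_4]$ satisfies both $g(u)\ge0$ and
\begin{equation}\label{eq:cov}
\Sigma=\begin{bmatrix}1&-u\\-u&u^2\end{bmatrix}\sigma_\xi^2 .
\end{equation}
(For $\sigma_\xi=0$, condition (\ref{eq:cov}) says that $\Sigma=0$.)
In that case $\psi(z)=0$ for $z\ge m$ and $\psi(z)>0$ for $z<m$, where
\begin{equation}\label{eq:m}
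m=\begin{cases}
\sigma_\eta/\sigma_\xi&\text{if }\sigma_\xi\ne0,\\
\max\big\{\theta_2,\ \inf\{u\ge0:g(u)\ge0\}\big\}
&\text{if }\sigma_\xi=0.
\end{cases}
\end{equation}
Moreover, $m=0$ if and only if $\eta$ is a subordinator. If $\eta$ is
not a subordinator, the statement remains true with $A_3$ in place of
$A_3^0$ and with the infimum in (\ref{eq:m}) taken over $u>0$.
\end{theorem}

\begin{remark}\label{rem:boundary}
This is Theorem 2.1 of \cite{BS}, with two boundary cases corrected.
Both corrections are necessary, and corresponding adjustments already
appear in \cite{B}. In the examples below, $K$ is a Poisson process of
rate one.
\begin{enumerate}
\item The statement in \cite{BS} uses $A_3$ and $u>0$ throughout,
which can fail when $\eta$ is a subordinator. The processes
$(\xi_t,\eta_t)=(-K_t,t)$ and $(\xi_t,\eta_t)=(-t,K_t)$ both have
$\psi(0)=0$. However, the first has $\Pi(A_3)>0$, and the second has
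$g(u)=-u<0$ for all $u>0$.

\item In \cite{BS} the integral in (\ref{eq:g}) is taken over
$D\cap\{h_u>0\}$. When $\Pi(A_3^0)=0$ and $u\in[\theta_2,\theta_4]$,
this only omits jumps on the curve $h_u=0$, but those jumps must be
counted. Take
\[
(\xi_t,\eta_t)=\big(t+\tfrac12K_t,\ -1.1\,t+(e^{-1/2}-1)K_t\big).
\]
Here $\theta_2=1$, $\theta_4=\infty$ and $g(u)=u-1.1$, so $m=1.1$.
The smaller domain of integration would replace $g(1)$ by
$e^{-1/2}-0.6>0$ and predict $\psi(1)=0$. Yet
$Z_3=-1.1(1-e^{-3})<-1$ on the event $\{K_3=0\}$.
\end{enumerate}
\end{remark}

The original proof rests on the next result, which is Theorem 2.3 of
\cite{BS}. Ours does not need it, but the same idea proves it in a few
lines.

\begin{theorem}\label{thm:fixed}
Fix $T>0$. Then $Z_T\ge0$ a.s.\ if and only if $\eta$ is a
subordinator.
\end{theorem}

\section{Technical Results}

Let $k(x):=e^{-x}-1+x$, and note that $0\le k(x)\le x^2$ for $|x|<1$.
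We may therefore define the \Levy process
\[
W_t:=-\xi_t+\frac12\sigma_\xi^2t+\sum_{0<s\le t}k(\Delta\xi_s).
\]
It\^o's formula for $e^{-\xi}$ says precisely that
$e^{-\xi_t}-1=\int_0^te^{-\xi_{s-}}\ud W_s$. Hence, writing
$S^u:=\eta-uW$ for $u\in\mathbb R$, we have
\begin{equation}\label{eq:Y}
Y^u_t:=Z_t-u(e^{-\xi_t}-1)=\int_0^te^{-\xi_{s-}}\ud S^u_s .
\end{equation}
Since $V_t-u=e^{\xi_t}(z-u+Y_t^u)$, the inequality $Y^u_t\ge0$ means
that the GOU started from $u$ is at least $u$ at time $t$.

\begin{lemma}\label{lem:sign}
The process $S^u$ is a subordinator if and only if $Y^u_t\ge0$ a.s.\
for each $t\ge0$.
\end{lemma}

Let $L:=\{u\in[0,\infty):S^u\text{ is a subordinator}\}$. The next two
results relate $L$ first to the ruin probability and then to the
triplet. They correspond to Theorems 3.2 and 3.4 of \cite{BS}.

\begin{proposition}\label{prop:min}
We have $m<\infty$ if and only if $L\ne\emptyset$, and then
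$m=\min L$.
\end{proposition}

\begin{proposition}\label{prop:triplet}
A number $u\in[0,\infty)$ belongs to $L$ if and only if
(\ref{eq:cov}) holds, $\Pi(A_3^0)=0$, $\theta_2\le u\le\theta_4$, and
$g(u)\ge0$.
\end{proposition}

\begin{remark}
Proposition \ref{prop:min} also yields the lower bound function of
\cite{BS}. For $c\le z$, the process $V-c$ is the GOU driven by
$(\xi,S^c)$ and started from $z-c$, and $S^c-vW=S^{c+v}$. So
$\inf_tV_t\ge c$ a.s.\ exactly when $S^u$ is a subordinator for some
$u\in[c,z]$. The essential infimum of $\inf_tV_t$ is therefore the
largest $u\le z$ for which $S^u$ is a subordinator, or $-\infty$ if
there is no such $u$.
\end{remark}

\section{Proofs}

We start with the two probabilistic steps.

\begin{proof}[Proof of Lemma \ref{lem:sign}]
If $S^u$ is non-decreasing, then $Y^u\ge0$ by (\ref{eq:Y}).
Conversely, suppose that $Y_t^u\ge0$ a.s.\ for each $t$. By
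(\ref{eq:shift}), for fixed $s,t\ge0$,
\[
Y^u_{s+t}-Y^u_s
=e^{-\xi_s}\Big[Z^{(s)}_t-u\big(e^{-\xi^{(s)}_t}-1\big)\Big].
\]
The bracket has the law of $Y^u_t$, so it is a.s.\ non-negative.
Taking $s$ and $t$ rational and using right-continuity, we see that
$Y^u$ is a.s.\ non-decreasing. By (\ref{eq:Y}) and associativity,
$S^u_t=\int_0^te^{\xi_{s-}}\ud Y^u_s$, so $S^u$ is non-decreasing too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
If $u\in L$, then $Y^u\ge0$, so a.s.\
$-Z_t\le u(1-e^{-\xi_t})\le u$ for all $t$. Hence $m\le u$. It remains
to show that $m\in L$ whenever $m<\infty$.

Fix $s\ge0$. By (\ref{eq:shift}), $M\ge-Z_s+e^{-\xi_s}M^{(s)}$, where
$M^{(s)}:=\sup_t(-Z^{(s)}_t)$ is a copy of $M$ independent of
$(\xi_s,Z_s)$. So for every real $a<m$,
\[
0=P(M>m)\ge P\big(-Z_s+ae^{-\xi_s}>m\big)\,P\big(M^{(s)}>a\big).
\]
The last factor is positive by the definition of $m$, and therefore
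$-Z_s+ae^{-\xi_s}\le m$ a.s. Letting $a\uparrow m$ along a sequence
gives $Y^m_s\ge0$ a.s. Lemma \ref{lem:sign} now shows that $m\in L$.
\end{proof}

The rest of the proof of Theorem \ref{thm:main} is a computation with
the triplet.

\begin{proof}[Proof of Proposition \ref{prop:triplet}]
The function $k(x)$ is $\Pi$-integrable over $D$, and
$h_u(x,y)=ux+y-uk(x)$. Substituting (\ref{eq:LI}) into the definition
of $S^u$ thus gives
\[
S^u_t=bt+(B_{\eta,t}+uB_{\xi,t})+\int_Dh_u\,\ud(N_t-t\Pi)
+\int_{D^c}h_u\,\ud N_t,
\]
where
$b:=\tilde\gamma_\eta+u\tilde\gamma_\xi-\frac12u\sigma_\xi^2
-u\int_Dk(x)\,\ud\Pi$. The \Levy measure $\nu$ of $S^u$ is the image
of $\Pi$ under $h_u$, restricted to $\mathbb R\setminus\{0\}$. We go
through the subordinator criterion.

\emph{Brownian part.} It vanishes if and only if $B_\eta=-uB_\xi$,
which is equivalent to (\ref{eq:cov}).

\emph{Negative jumps.} Since $u\ge0$, we have $h_u\ge0$ on $A_1$ and
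$h_u<0$ on $A_3^0$. Hence
\[
\{h_u<0\}=A_3^0\cup A_2^u\cup A_4^u .
\]
The map $v\mapsto h_v(x,y)$ is continuous. It is non-decreasing for
$(x,y)\in A_2$ and non-increasing for $(x,y)\in A_4$. So we have the
monotone unions $A_2^u=\bigcup_{v>u}A_2^v$ and
$A_4^u=\bigcup_{0\le v<u}A_4^v$, where both sides of the latter are
empty if $u=0$. It follows that $\Pi(A_2^u)=0$ if and only if
$u\ge\theta_2$, and that $\Pi(A_4^u)=0$ if and only if $u\le\theta_4$.
Thus $\nu((-\infty,0))=\Pi(h_u<0)$ vanishes if and only if
$\Pi(A_3^0)=0$ and $\theta_2\le u\le\theta_4$.

\emph{Positive jumps and drift.} Suppose that the Brownian part
vanishes and that $h_u\ge0$ $\Pi$-a.e. Since $ux+y=h_u+uk(x)$, the
integral in (\ref{eq:g}) exists, and
\[
g(u)=b-\int_Dh_u\,\ud\Pi\in[-\infty,\infty).
\]
As $h_u$ is bounded on $D$ and $\Pi(D^c)<\infty$, the condition
$\int\min\{1,|v|\}\,\nu(\ud v)<\infty$ is equivalent to
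$g(u)>-\infty$. When it holds, $S^u_t=g(u)t+\int h_u\,\ud N_t$, so the
drift is $g(u)$. The last two conditions of the criterion are
therefore together equivalent to $g(u)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:triplet}, the conditions of the theorem say
that $L\ne\emptyset$. By Proposition \ref{prop:min}, this is
equivalent to $m<\infty$, and then $m=\min L$.

Assume that $L\ne\emptyset$. If $\sigma_\xi\ne0$, then (\ref{eq:cov})
with $u=m\ge0$ gives $m=\sigma_\eta/\sigma_\xi$. If $\sigma_\xi=0$,
then (\ref{eq:cov}) does not involve $u$, so
$L=[\theta_2,\theta_4]\cap G$, where $G:=\{u\ge0:g(u)\ge0\}$. The set
$G$ is an interval. Indeed, if $u,v\in G$, then $ux+y$ and $vx+y$ have
$\Pi$-integrable positive parts on $D$, so for $0<\lambda<1$
\[
g(\lambda u+(1-\lambda)v)=\lambda g(u)+(1-\lambda)g(v)\in[0,\infty].
\]
When two intervals meet, the left endpoint of their intersection is
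the larger of their left endpoints. This proves (\ref{eq:m}).

Finally, $m=0$ if and only if $0\in L$, that is, if and only if
$\eta=S^0$ is a subordinator. If $0\notin L$, then $G$ may be replaced
above by the interval $G\setminus\{0\}$. Also, any $u\in L$ is then
positive, so that $A_3\setminus\{0\}\subset\{h_u<0\}$, which forces
$\Pi(A_3)=0$. Since $A_3^0\subset A_3$, the two forms of the statement
agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
If $\eta$ is a subordinator, then clearly $Z_T\ge0$. Conversely, let
$Z_T\ge0$ a.s., and put $r=T/n$ for a positive integer $n$. By
(\ref{eq:shift}), the increments $Z_{(j+1)r}-Z_{jr}$, $j\ge0$, have
the same signs as the variables $Z^{(jr)}_r$, which are independent
copies of $Z_r$. Hence $P(Z_r<0)^n\le P(Z_T<0)=0$, and so all these
increments are a.s.\ non-negative. Thus a.s.\ $Z\ge0$ at all positive
rational multiples of $T$, and by right-continuity at all times. Now
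apply Lemma \ref{lem:sign} with $u=0$.
\end{proof}

\end{document}
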